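\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,mathtools,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Two-sided extension domains in space]{Geometric characterization and dimension estimates for two-sided Sobolev extension domains in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1/p+1/q\le1$ we characterize geometrically the topological spheres in $\R^3$ whose inside is a $W^{1,p}$-extension domain and whose outside is a $W^{1,q}$-extension domain. We deduce a geometric characterization of the Jordan extension domains for $H(\curl)$, and for its $L^p$-version for every $1<p<\infty$. We also bound the dimension of such spheres away from three. Examples show that the restriction on the exponents is needed.
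\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The usual way to show that a boundary is small is to find holes in it. If every small ball $B(x,r)$ centred on $A\subset\R^d$ contains a ball of radius $\alpha r$ that misses $A$, then
\begin{equation}\label{eq:por}
\dim_{\mathcal H}(A)\le d-c(d)\alpha^d,
\end{equation}
see \cite{MV}. Koskela and Rohde \cite{KR} and Nieminen \cite{N} proved such bounds with holes at only a portion of the scales. Lu\v{c}i\'c, Rajala and Takanen \cite{LRT} applied them to \emph{$W^{1,p}$-extension domains}, the domains $\Omega\subset\R^d$ in which every $u\in W^{1,p}(\Omega)$ has an extension to $W^{1,p}(\R^d)$ of comparable norm.

The theory of these domains for a planar Jordan domain $\Omega$ consists of three facts. First, the extension property has a geometric characterization. It is due to Gol'dshtein, Latfullin and Vodop'yanov for $p=2$ \cite{GLV} (see also Jones \cite{J}), to Shvartsman for $p>2$ \cite{Sh}, and to Koskela, Rajala and Zhang for $1<p<2$ \cite{KRZ}. Second, $\Omega$ is a $W^{1,p}$-extension domain exactly when its exterior is a $W^{1,p'}$-extension domain, where $p'=p/(p-1)$ \cite{KRZ}. Third, the boundary is small: for $1<p<2$ one has $\dim_{\mathcal H}(\partial\Omega)\le2-M/C$, where $C$ is the constant in the characterizing curve condition \cite{LRT}.

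In space, good topology is not enough. Yang \cite{Y} found a topologically trivial extension domain that is not uniform. Garc\'ia-Bravo, Rajala and Takanen \cite{GRT2} found one that is homeomorphic to a ball and has a boundary of full dimension. The general characterizations available for $p>1$, such as \cite{HKT1,HKT2} and the recent \cite{MM}, are stated in terms of functions on the domain.

By the duality just mentioned, the planar hypothesis concerns both sides of the curve. We show that if both sides are kept, then all three facts have counterparts in $\R^3$.
\medskip

Throughout, $\Sigma\subset\R^3$ is homeomorphic to the $2$-sphere. It may be wildly embedded. Its \emph{sides} are the bounded component $\Omega$ of $\R^3\setminus\Sigma$, called a \emph{Jordan domain}, and the unbounded component $\Omega^*$. For a side $D$, a point $z\in\R^3$ and $r>0$, define the \emph{contact radius} and the \emph{neck radius} by
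\begin{align*}
\kappa_r(z)&=\sup\{t\le r:\text{any two points of }D\cap B(z,t)\text{ can be joined in }D\cap B(z,r)\},\\
\nu_r(z)&=\sup\{t\le r:\text{any two points of }D\setminus\overline B(z,r)\text{ can be joined in }D\setminus\overline B(z,t)\}.
\end{align*}
Thus $\kappa_r$ is small where $D$ nearly touches itself, and $\nu_r$ is small where $D$ has a narrow neck. Our geometric condition is
\begin{equation}\label{eq:L}
\int_{B(x,r)}\Big(\frac r{\kappa_r(z)}\Big)^{p}+\Big(\frac r{\nu_r(z)}\Big)^{2p'}\,dz\le Cr^3
\qquad\text{for all }x\in\R^3,\ r>0.\tag{$\mathrm L_p$}
\end{equation}
It is an integral form of Gehring's linear local connectedness, which asks that $\kappa_r,\nu_r\ge cr$.

\begin{theorem}\label{thm:main}
Let $1<p,q<\infty$ with $1/p+1/q\le1$. Then $\Omega$ is a $W^{1,p}$-extension domain and $\Omega^*$ is a $W^{1,q}$-extension domain if and only if $\Omega$ satisfies $(\mathrm L_p)$ and $\Omega^*$ satisfies $(\mathrm L_q)$.
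\end{theorem}

The proof also gives a one-sided result. If $\Omega^*$ is, for instance, quasiconvex, then $(\mathrm L_p)$ characterizes the $W^{1,p}$-extension property of $\Omega$ for every $1<p<\infty$; see Theorems \ref{thm:nec} and \ref{thm:suff}.

The planar duality becomes a statement about vector fields. Let $W^p(\curl,\Omega)$ be the space of $A\in L^p(\Omega;\R^3)$ with $\curl A\in L^p(\Omega;\R^3)$, equipped with the graph norm, and define its extension domains as before. For $p=2$ this is the energy space $H(\curl)$ of Maxwell's equations. Lipschitz domains are known to be extension domains for it, see \cite{HLZ}. We know of no earlier necessary and sufficient geometric condition.

\begin{theorem}\label{thm:curl}
For a Jordan domain $\Omega\subset\R^3$ and $1<p<\infty$ the following are equivalent.
\begin{enumerate}
\item $\Omega$ is a $W^p(\curl)$-extension domain.
\item $\Omega$ is a $W^{1,p}$-extension domain and $\Omega^*$ is a $W^{1,p'}$-extension domain.
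\item $\Omega$ satisfies $(\mathrm L_p)$ and $\Omega^*$ satisfies $(\mathrm L_{p'})$.
\end{enumerate}
\end{theorem}

The counterpart of the estimate of \cite{LRT} needs no relation between the exponents.

\begin{theorem}\label{thm:dim}
Let $1<p,q<\infty$. If $\Omega$ is a $W^{1,p}$-extension domain and $\Omega^*$ is a $W^{1,q}$-extension domain, then $\dim_{\mathcal H}(\Sigma)<3$. More precisely, there is a universal $M$ such that if $\Omega$ satisfies $(\mathrm L_p)$ and $\Omega^*$ satisfies $(\mathrm L_q)$ with constant $C$, then
\[
\dim_{\mathcal H}(\Sigma)\le3-(MC)^{-6/\theta},\qquad\theta=\min\Big\{\frac12,\,q-1,\,\frac2{p-1}\Big\}.
\]
\end{theorem}

In Section \ref{sec:ex} we show that the assumption $1/p+1/q\le1$ cannot be relaxed in Theorem \ref{thm:main}, and that the dimension in Theorem \ref{thm:dim} can be arbitrarily close to $3$. We do not claim that the power of $C$ is optimal. The unrestricted one-sided problem and dimensions above three are not treated here.

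The closest earlier result is the case $p=q=3$ of Theorem \ref{thm:main}. There the conditions reduce to linear local connectedness, and the statement can be assembled from \cite{GM,J} and V\"ais\"al\"a's metric duality \cite{V}. From \cite{V} and from Alestalo \cite{A} we borrow the idea of pushing a skeleton into the complement and applying Alexander duality. For other exponents this pushing fails on part of the skeleton. Our main observation, Lemma \ref{lma:top}, is that on every separating surface it must fail along a long connected set. Integrating over the level surfaces of a function turns this into a Poincar\'e-type inequality in which the contact radius of the \emph{other} side appears as a weight. The necessity of \eqref{eq:L} refines the connectivity results of \cite{GM,K} and the estimate for two-sided points in \cite{GRT1}.

\section{Preliminaries}

We write $D$ for a side of $\Sigma$, $D^*$ for the other side, and $\kappa^*_r$ for the contact radius of $D^*$. Balls $B(x,r)$ are open and curves are polygonal. We denote by $u_E$ the mean of $u$ over $E$ and by $\mathcal M$ the Hardy--Littlewood maximal operator. Gradients of functions on $D$ are extended by zero. A \emph{dyadic} number is an integer power of $2$. The constants in $\lesssim$ depend only on the data in the hypotheses.

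By the Jordan--Brouwer theorem and Alexander duality, $\partial D=\Sigma$ and $H_1(D)=0$ with any coefficients. Moreover, $D$ is uniformly locally connected \cite[Theorem II.5.35]{W}, that is,
\begin{equation}\label{eq:ulc}
\inf_{z\in\R^3}\kappa_r(z)>0\qquad\text{for every }r>0.
\end{equation}

We fix a Whitney decomposition of $D$ into closed dyadic cubes $Q$ of side length $\ell(Q)$ with $\diam Q\le\dist(Q,\Sigma)\le4\diam Q$. Side lengths of touching cubes differ by a factor of at most $4$. A \emph{face} is a two-dimensional intersection $f=Q\cap Q'$ of two Whitney cubes. It is a square, with centre $z_f$ and side length $\ell(f)=\min\{\ell(Q),\ell(Q')\}$. The sets $N_f=Q\cup Q'$ have bounded overlap.

Since $\Sigma$ is compact, a side that is a $W^{1,p}$-extension domain also has the homogeneous extension property: every $u$ with $\nabla u\in L^p(D)$ has an extension $\tilde u\in W^{1,p}_{\rm loc}(\R^3)$ with
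\begin{equation}\label{eq:hom}
\|\nabla\tilde u\|_{L^p(\R^3)}\le\Lambda\|\nabla u\|_{L^p(D)}.
\end{equation}
Indeed, Rellich's theorem gives a Poincar\'e inequality on the intersection of $D$ with a large ball, and one then uses a cut-off; see \cite{HK}. In the other direction we use the following theorem of Haj\l asz, Koskela and Tuominen \cite{HKT1,HKT2}.

\begin{theorem}\label{thm:HKT}
Let $1<p<\infty$, and suppose that $|D\cap B(x,r)|\gtrsim r^3$ for $x\in D$ and $r\le1$. Suppose also that for every $u\in W^{1,p}(D)$ there is $h$ with $\|h\|_{L^p(D)}\lesssim\|u\|_{W^{1,p}(D)}$ and
\begin{equation}\label{eq:haj}
|u(a)-u(b)|\lesssim|a-b|\,(h(a)+h(b))
\end{equation}
for all $a,b\in D$ outside a null set. Then $D$ is a $W^{1,p}$-extension domain.
\end{theorem}

\subsection{The contact and neck conditions}

Let $\lambda$ stand for $\kappa$ or $\nu$. The function $\lambda_r$ is Borel, since it suffices to test rational points in its definition. Inclusions of balls show that $\lambda_r(z)$ is non-decreasing in $r$ and that
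\begin{equation}\label{eq:lip}
\lambda_r(z)\le\lambda_{r+t}(z')+t\qquad\text{if }|z-z'|\le t.
\end{equation}
We say that $D$ satisfies the \emph{contact condition} (for $\lambda=\kappa$) or the \emph{neck condition} (for $\lambda=\nu$) \emph{with exponent $a>0$} if
\begin{equation}\label{eq:a}
\int_{B(x,r)}\lambda_r^{-a}\le Cr^{3-a}\qquad\text{for all }x\in\R^3,\ r>0.
\end{equation}
As $\lambda_r\le r$, this implies the same inequality for smaller exponents. By covering, we may replace $B(x,r)$ by $B(x,Lr)$ at the cost of a factor depending on $L$. Like Aikawa's condition (compare \cite{LT}), these conditions improve themselves.

\begin{lemma}\label{lma:improve}
If \eqref{eq:a} holds, then it holds with a larger exponent and some constant. If it holds with $a\ge3$, then $\lambda_r\gtrsim r$.
\end{lemma}

\begin{proof}
For $m\ge1$ and $t=2^{-m}r$, let $N(x,r,m)$ be the least number of balls of radius $t$ that cover $\{z\in B(x,r):\lambda_r(z)<t\}$. By \eqref{eq:lip}, $\lambda_{r/2}<2t$ in the $t$-neighbourhood of this set. Hence $N(x,r,m)t^3\lesssim|B(x,2r)\cap\{\lambda_{r/2}<2t\}|$, and \eqref{eq:a} gives
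\[
\sum_{m\ge1}2^{-m(3-a)}N(x,r,m)\lesssim1.
\]
So there is $m_0$ such that, for every $x$ and $r$, one of the first $m_0$ terms is at most $1/2$. With $\sigma=3-a-1/m_0$, its index $k$ satisfies $N(x,r,k)\le2^{k\sigma}$. For $m>m_0$ the monotonicity of $\lambda_r$ in $r$ then yields
\[
N(x,r,m)\le2^{k\sigma}\sup_{x'}N(x',2^{-k}r,m-k).
\]
By induction on $m$ we get $N(x,r,m)\lesssim2^{m\sigma}$. This gives \eqref{eq:a} with the exponent $a+1/(2m_0)$. If $a\ge3$, then $\sigma<0$, so $N(x,r,m)=0$ for some $m$ independent of $x$ and $r$.
\end{proof}

\section{Necessity of the geometric condition}

Let $\mathcal L$ be the space of restrictions to $D$ of Lipschitz functions on $\R^3$ that are constant outside a compact set. We call $D$ a \emph{weak $p$-extension domain} if every $u\in\mathcal L$ has an extension satisfying \eqref{eq:hom}. This weaker property is the one we will be able to verify in Section \ref{sec:curl}.

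\begin{theorem}\label{thm:nec}
Let $1<p<\infty$. If a side $D$ is a weak $p$-extension domain, and in particular if it is a $W^{1,p}$-extension domain, then it satisfies \eqref{eq:L}.
\end{theorem}

All our test functions have the following form. Let $U\subset\R^3$ be open, let $V$ be a component of $D\cap U$, and let $\varphi$ be Lipschitz, supported in $U$, and constant outside a compact set. By \eqref{eq:ulc}, every point of $\R^3\cup\{\infty\}$ has a neighbourhood $O$ such that $\varphi1_V$ equals either $\varphi$ or $0$ throughout $O\cap D$. A partition of unity shows that $\varphi1_V\in\mathcal L$.

We first localize the measure density argument of \cite{HKT1} to components.

\begin{lemma}\label{lma:dens}
Let $D$ be a weak $p$-extension domain, $x\in D$ and $D\not\subset B(x,r)$. Then the component $V$ of $D\cap B(x,r)$ containing $x$ satisfies $|V|\gtrsim r^3$.
\end{lemma}

\begin{proof}
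The set $V$ meets $\partial B(x,t)$ for every $0<t<r$, so $m(t)=|V\cap B(x,t)|$ is continuous and strictly increasing. For $0<a<b<r$ take $\varphi=1$ on $B(x,a)$ and $\varphi=0$ outside $B(x,b)$, with $|\nabla\varphi|\le1/(b-a)$. The extension $\tilde u$ of $\varphi1_V$ satisfies
\[
\int|\nabla\tilde u|^p\lesssim\frac{m(b)-m(a)}{(b-a)^p}.
\]

If $p<3$, the Sobolev inequality bounds the left side below by a multiple of $\min\{m(a),|V|-m(b)\}^{1-p/3}$. Apply this to consecutive radii at which $m$ takes the values $2^{-j}|V|$, $j\ge1$, and to those at which it takes the values $(1-2^{-j})|V|$. Each time we get $b-a\lesssim(2^{-j}|V|)^{1/3}$. Summation gives $r\lesssim|V|^{1/3}$.

If $p\ge3$, take $a=r/4$ and $b=r/2$. There are two continua in $V$ of diameter at least $r/5$ near which $\tilde u$ equals $1$ and $0$, respectively. The Loewner estimate \cite[Theorem 5.9]{HeK} gives $\int_{B(x,Lr)}|\nabla\tilde u|^3\gtrsim1$ with $L$ universal. By H\"older's inequality, $r^{3-p}\lesssim r^{-p}|V|$.
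\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
We begin with the contact condition. Fix $x$ and $r$, and put $U=B(x,r/2)$. By Lemma \ref{lma:dens}, only boundedly many components $V$ of $D\cap U$ meet $B(x,r/4)$. Take $\varphi$ supported in $U$ with $\varphi=1$ on $B(x,r/4)$ and $|\nabla\varphi|\lesssim1/r$. For each such $V$ let $u_V$ be the extension of $\varphi1_V$, so that $\int|\nabla u_V|^p\lesssim r^{3-p}$.

Suppose that $z\in B(x,r/8)$ and $\kappa_r(z)<t\le r/32$. Since $U\subset B(z,r)$, the ball $B(z,t)$ meets two of these components, $V$ and $V'$. By Lemma \ref{lma:dens}, both have measure $\gtrsim t^3$ in $B(z,2t)$. The Poincar\'e inequality in that ball gives $1/t\lesssim\mathcal M|\nabla u_V|(z)$. Hence
\[
\frac1{\kappa_r}\lesssim\frac1r+\sum_V\mathcal M|\nabla u_V|\qquad\text{on }B(x,r/8).
\]
The maximal theorem and a covering give the contact condition with exponent $p$.

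For the neck condition, suppose that $\nu_r(z)<t\le r/8$. Then two points $a,b\in D\setminus\overline B(z,r)$ lie in different components $V_a,V_b$ of $D\setminus\overline B(z,t)$. Moving them along a curve that joins them in $D$, we may assume instead that $a,b\in\partial B(z,r)$.
\medskip

\textsc{Case 1:} $p\le3$. By Lemma \ref{lma:dens}, both $V_a$ and $V_b$ have measure $\gtrsim r^3$ in $B(z,2r)\setminus B(z,r/2)$. Let $\varphi$ be the logarithmic cut-off that is $0$ on $B(z,2t)$ and $1$ outside $B(z,r/2)$. The Poincar\'e inequality for the extension of $\varphi1_{V_a}$ gives
\[
r^{3-p}\lesssim\int|\nabla\varphi|^p\lesssim r^{3-p}\Big(\log\frac r{4t}\Big)^{-2p/3}.
\]
Thus $t\gtrsim r$, and so $\nu_r\gtrsim r$.
\medskip

\textsc{Case 2:} $p>3$. By Lemma \ref{lma:improve}, $\kappa_\rho\ge c\rho$ for all $\rho$. Fix $x$ and a maximal $cr/4$-separated set $\{a_j\}\subset D\cap B(x,2r)$. It has boundedly many points. By \eqref{eq:hom}, Morrey's inequality and the Hahn--Banach theorem, there are fields $G_{jk}\in L^{p'}(D;\R^3)$ with
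\[
u(a_j)-u(a_k)=\int_DG_{jk}\cdot\nabla u\quad(u\in\mathcal L),\qquad\int_D|G_{jk}|^{p'}\lesssim r^{(1-3/p)p'}=r^{3-2p'}.
\]
Let $z\in B(x,r)$, and let $t,a,b$ be as above. The point $a$ can be joined to some $a_j$ in $D\cap B(a,r/4)$, and likewise $b$ to some $a_k$. Take $u=\varphi1_{V_a}$, where $\varphi=0$ on $B(z,2t)$, $\varphi=1$ outside $B(z,3t)$ and $|\nabla\varphi|\le1/t$. We obtain $t\le\int_{D\cap B(z,3t)}|G_{jk}|$. Consequently,
\[
\nu_r^{-2}\lesssim r^{-2}+\sum_{j,k}\mathcal M(1_D|G_{jk}|)\qquad\text{on }B(x,r).
\]
The maximal theorem gives the neck condition with exponent $2p'$.
\end{proof}

\section{Porosity of the boundary and sufficiency of the condition}

In this section we prove Theorem \ref{thm:dim} and the following result.

\begin{theorem}\label{thm:suff}
Let $1<p<\infty$. If a side $D$ satisfies \eqref{eq:L} and $D^*$ satisfies the contact condition with exponent $p'$, then $D$ is a $W^{1,p}$-extension domain.
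\end{theorem}

Since $1/p+1/q\le1$ means that $q\ge p'$ and $p\ge q'$, Theorem \ref{thm:main} follows by applying Theorems \ref{thm:nec} and \ref{thm:suff} to both sides.

\subsection{An inequality for arbitrary Jordan surfaces}

In this subsection $\Sigma$ is arbitrary and all constants are universal. Let $x\ne y$ be the centres of Whitney cubes $Q_x,Q_y$ of $D$. Put $d(z)=\min\{|z-x|,|z-y|\}$ and define the \emph{width}
\[
w(z)=\sup\{\dist(z,\gamma):\gamma\text{ is a curve from }x\text{ to }y\text{ in }D\},\qquad z\in\R^3.
\]
The function $w$ is $1$-Lipschitz, positive outside $\{x,y\}$, and at most $d$. Moreover,
\begin{equation}\label{eq:wface}
w(\zeta)\ge\ell(f)/10\qquad\text{whenever $\zeta$ lies on a face }f.
\end{equation}
Indeed, a closed ball in $D\setminus\{x,y\}$ does not disconnect $D$, so $w(\zeta)\ge\min\{\dist(\zeta,\Sigma),d(\zeta)\}$. Also $\dist(x,\Sigma)\le8\ell(Q_x)\le16|\zeta-x|$, and similarly for $y$. Hence $\sqrt3\,\ell(f)\le\dist(\zeta,\Sigma)\le17d(\zeta)$, which gives \eqref{eq:wface}.

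We call a face $f$ \emph{good} if
\[
20\,\ell(f)\le\kappa^*_{w(z_f)/20}(z_f),
\]
and \emph{bad} otherwise.

\begin{lemma}\label{lma:top}
Let $A$ be a finite union of Whitney cubes that contains exactly one of $x$ and $y$, and let $\gamma$ be a curve from $x$ to $y$ in $D$. Then there is $z\in\gamma\setminus\{x,y\}$ such that the bad faces $f\subset\partial A$ meeting $B(z,w(z)/2)$ satisfy $\sum\ell(f)\ge w(z)/4$.
\end{lemma}

\begin{proof}
We use polyhedral chains modulo $2$. Let $S$ be the sum of the faces in $\partial A$. It is a $2$-cycle. Cut the sides of these faces at all their vertices, and call the resulting segments \emph{edges}. Each edge lies in the boundary of an even number of faces of $S$.

For each vertex $v$ choose $v^*\in D^*$ with $|v-v^*|\le2\dist(v,\Sigma)$. If $v\in f$, then $v^*\in B(z_f,20\ell(f))$. Suppose that an edge $e=[v_1,v_2]$ belongs to a good face of $S$. Choose one such face $f$, and put $B_e=B(z_f,w(z_f)/20)$. This ball contains $e$ and misses $x$ and $y$. As $f$ is good, $v_1^*$ and $v_2^*$ are joined by a curve $e^*\subset D^*\cap B_e$. Coning in $B_e$ gives a $2$-chain $c_e$ in $B_e$ with
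\[
\partial c_e=e+e^*+[v_1,v_1^*]+[v_2,v_2^*].
\]
Since $w\ge\frac{19}{20}w(z_f)$ on $B_e$, we have
\begin{equation}\label{eq:near}
\dist(\zeta,e)\le w(\zeta)/9\qquad\text{for }\zeta\in B_e.
\end{equation}

Divide the faces of $S$ into groups. Each good face forms a group by itself, and the bad faces are grouped according to the components of their union. Let $S_k$ be the sum of the faces in the $k$th group. Every edge $e$ of $\partial S_k$ belongs to a good face of $S$. For a bad group this holds because $e$ lies in an odd number of its faces and in no other bad face of $S$. We may therefore define
\[
\sigma_k=S_k+\sum_{e\in\partial S_k}c_e.
\]
Because $\partial S_k$ is a cycle, the segments $[v,v^*]$ cancel, and $\partial\sigma_k=\sum_{e\in\partial S_k}e^*$ lies in $D^*$. Because $\sum_k\partial S_k=0$, we have $\sum_k\sigma_k=S$.

A curve from $x$ to $y$ in $D$ misses $\partial\sigma_k$, and its endpoints miss $\sigma_k$. So it has an intersection number modulo $2$ with $\sigma_k$. This number does not depend on the curve: two such curves form a cycle that bounds in $D$, as $H_1(D)=0$, and hence does not link $\partial\sigma_k$. The intersection number with $S$ is $1$. Thus some $\sigma_k$ meets \emph{every} curve from $x$ to $y$ in $D$.

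Take $z\in\gamma$ on this $\sigma_k$, and put $W=w(z)>0$. By the definition of $w$, the chain $\sigma_k$ contains a point $\zeta$ with $|\zeta-z|\ge W$. Then $w(\zeta)\le2|\zeta-z|$. Let $P$ be the union of the faces in the $k$th group, a connected set. Applying \eqref{eq:near} to $z$ and to $\zeta$, we see that $P$ has a point within distance $W/9$ of $z$ and a point at distance at least $7W/9$ from $z$.

A good face $f$ has $400\,\ell(f)\le w(z_f)$. If it meets $\overline B(z,W/9)$, then $\ell(f)\le W/300$, so it cannot be all of $P$. Hence the group is bad. Its faces that meet $B(z,W/2)$ have total diameter at least $W/2-W/9$, and the claim follows.
\end{proof}

\begin{lemma}\label{lma:key}
Let $\gamma$ be a curve from $x$ to $y$ in $D$. There are finitely many points $z_i\in\gamma$, with $|z_i-x|\ge\ell(Q_x)/4$ and $|z_i-y|\ge\ell(Q_y)/4$, for which the following holds. Put
\[
w_i=w(z_i),\qquad k_i=\kappa^*_{w_i/200},\qquad E_i=\{z\in D\cap B(z_i,120w_i):k_i(z)\le28\dist(z,\Sigma)\}.
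\]
Then the balls $B_i=B(z_i,w_i/20)$ are disjoint, and every $u\in W^{1,1}_{\rm loc}(D)$ satisfies
\begin{equation}\label{eq:key}
|u_{Q_x}-u_{Q_y}|\lesssim\sum_i\frac1{w_i}\int_{E_i}\frac{|\nabla u|}{k_i}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a maximal family of points $z_i\in\gamma\setminus\{x,y\}$ for which the $B_i$ are disjoint. For each $z\in\gamma\setminus\{x,y\}$ there is $i$ with $|z-z_i|<(w(z)+w_i)/20$. Then
\begin{equation}\label{eq:cover}
w(z)\ge\tfrac{19}{21}w_i\qquad\text{and}\qquad B(z,w(z)/2)\subset B(z_i,\tfrac7{10}w_i).
\end{equation}
Let $\mathcal F_i$ be the set of bad faces meeting $B(z_i,\frac7{10}w_i)$, and discard the indices for which it is empty. Since $w\le d$, the remaining points satisfy the stated lower bounds. Their $w_i$ are therefore bounded away from zero, so they are finite in number.

Let $f\in\mathcal F_i$. By \eqref{eq:wface}, $\ell(f)\le17w_i$, and so $N_f\subset B(z_i,120w_i)$. We claim that
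\begin{equation}\label{eq:kf}
k_i\le28\,\ell(f)\qquad\text{on }N_f.
\end{equation}
This is trivial if $8\ell(f)>w_i/200$. Otherwise $w(z_f)\ge w_i/5$, and badness gives $\kappa^*_{w_i/100}(z_f)<20\ell(f)$. As $N_f\subset B(z_f,8\ell(f))$, the claim follows from \eqref{eq:lip}. In particular $N_f\subset E_i$. By \eqref{eq:kf} and \eqref{eq:ulc} for $D^*$, each $\mathcal F_i$ is finite.

Let $\mathcal Q$ be the finite family consisting of $Q_x$, $Q_y$ and the two cubes adjacent to each face in $\bigcup_i\mathcal F_i$. For $f=Q\cap Q'$ let $J_f$ be the closed interval with endpoints $u_Q$ and $u_{Q'}$. By the Poincar\'e inequality, $|J_f|\lesssim\ell(f)^{-2}\int_{N_f}|\nabla u|$.

For $t$ strictly between $u_{Q_x}$ and $u_{Q_y}$, apply Lemma \ref{lma:top} to $A=\bigcup\{Q\in\mathcal Q:u_Q>t\}$. If $f\in\mathcal F_i$ lies in $\partial A$, then $t\in J_f$. Hence, by \eqref{eq:cover},
\[
\frac15\le\sum_i\sum_{f\in\mathcal F_i}\frac{\ell(f)}{w_i}1_{J_f}(t).
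\]
Integration in $t$ gives
\[
|u_{Q_x}-u_{Q_y}|\lesssim\sum_i\frac1{w_i}\sum_{f\in\mathcal F_i}\frac1{\ell(f)}\int_{N_f}|\nabla u|.
\]
Now \eqref{eq:kf} and the bounded overlap of the sets $N_f$ give \eqref{eq:key}.
\end{proof}

We will sum \eqref{eq:key} one scale at a time. For dyadic $r$ let $I_r(x)$ be the set of $i$ with $r<d(z_i)=|z_i-x|\le2r$, and define $I_r(y)$ likewise. These sets cover all the indices. For $i\in I_r(x)$ we have
\begin{equation}\label{eq:Ir}
\ell(Q_x)/8\le r\le\diam\gamma,\qquad B_i\subset B(x,3r),\qquad\nu_{r/2}\le2w_i\ \text{ on }B_i.
\end{equation}
For the last inequality, note that $d(z)>r/2$ for $z\in B_i$, so that $\nu_{r/2}(z)\le w(z)$ by the definitions. The same statements hold for $y$.

\subsection{Porosity}

\begin{lemma}\label{lma:holes}
Let $0<\theta\le1/2$. Suppose that $D$ satisfies the neck condition with exponent $2+\theta$ and $D^*$ the contact condition with exponent $1+\theta$, both with constant $C\ge1$. Then for $x_0\in\overline D$ and $0<\rho<\diam\Sigma$ the set $D\cap B(x_0,\rho)$ contains a ball of radius $(MC)^{-2/\theta}\rho$, where $M$ is universal.
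\end{lemma}

\begin{proof}
Let $R=\rho/1000$, and let $\delta$ be the supremum of $\dist(\cdot,\Sigma)$ over $D\cap B(x_0,500R)$. It suffices to show that $1\lesssim C^2(\delta/R)^\theta$ with a universal constant. We may assume that $\delta\le R/100$.

Take a curve in $D\cap B(x_0,R)$ whose endpoints are at least $R/4$ apart. Prolong it to the centres $x,y$ of Whitney cubes containing the endpoints. The resulting curve $\gamma\subset B(x_0,2R)$ has $|x-y|\ge R/5$ and $\diam\gamma\le3R$. The sets $E_i$ of Lemma \ref{lma:key} lie in $B(x_0,500R)$, so $k_i\le28\delta$ on $E_i$. Apply \eqref{eq:key} to $u(z)=z\cdot(x-y)/|x-y|$. We get
\[
R\lesssim\delta^\theta\sum_i\frac1{w_i}\int_{B(z_i,120w_i)}k_i^{-1-\theta}\lesssim C\delta^\theta\sum_iw_i^{1-\theta}.
\]
By \eqref{eq:Ir} and the disjointness of the $B_i$,
\[
\sum_{i\in I_r(x)}w_i^{1-\theta}\lesssim\int_{B(x,3r)}\nu_{r/2}^{-2-\theta}\lesssim Cr^{1-\theta},
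\]
and similarly for $y$. Summing over dyadic $r\le3R$ gives $R\lesssim C^2\delta^\theta R^{1-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By Theorem \ref{thm:nec} it suffices to prove the second statement. Since $1+\theta\le q$ and $2+\theta\le2p'$, Lemma \ref{lma:holes} applies to $D=\Omega$. The estimate follows from \eqref{eq:por} after enlarging $M$.
\end{proof}

\subsection{Extension}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Lemma \ref{lma:holes} applies, so $D$ has the measure density required in Theorem \ref{thm:HKT}. By Lemma \ref{lma:improve} we can fix $s\in(1,p)$ such that $D^*$ satisfies the contact condition with exponent $s'$ and $D$ the neck condition with exponent $2s'$. We also fix $\varepsilon>0$ such that $D$ satisfies the contact condition with exponent $(1+\varepsilon)p$. Given $u\in W^{1,p}(D)$, put
\[
g=(\mathcal M|\nabla u|^s)^{1/s},\qquad G=(\mathcal Mg^s)^{1/s},\qquad G_r(a)=\big((g^s)_{B(a,10r)}\big)^{1/s}.
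\]
Then $\|G\|_{L^p(\R^3)}\lesssim\|\nabla u\|_{L^p(D)}$. We verify the remaining hypothesis of Theorem \ref{thm:HKT} with
\[
h(a)=\sup_{r\text{ dyadic}}\Big(\frac r{\kappa_{r/8}(a)}\Big)^{1+\varepsilon}G_r(a).
\]
Note that $G_r\le h$ for dyadic $r$, and that $\mathcal M|\nabla u|\le g\le h$ almost everywhere.
\medskip

\textsc{Step 1:} \emph{Means over Whitney cubes.} In the setting of Lemma \ref{lma:key}, H\"older's inequality and the contact condition for $D^*$ give
\[
\frac1{w_i}\int_{E_i}\frac{|\nabla u|}{k_i}\lesssim w_i\Big(\frac1{w_i^3}\int_{B(z_i,120w_i)}|\nabla u|^s\Big)^{1/s}\lesssim\frac1{w_i^2}\int_{B_i}g.
\]
Let $a\in Q_x$ and $b\in Q_y$. If $I_r(x)$ is non-empty, then $B(x,3r)\subset B(a,10r)$ by \eqref{eq:Ir}. So \eqref{eq:Ir}, H\"older's inequality and the neck condition give
\[
\sum_{i\in I_r(x)}\frac1{w_i^2}\int_{B_i}g\lesssim\int_{B(x,3r)}g\,\nu_{r/2}^{-2}\lesssim rG_r(a).
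\]
Therefore, with $r$ running over dyadic numbers,
\begin{equation}\label{eq:means}
|u_{Q_x}-u_{Q_y}|\lesssim\sum_{r\le\diam\gamma}r\,(G_r(a)+G_r(b)).
\end{equation}

\textsc{Step 2:} \emph{The pointwise inequality.} Let $a,b\in D$ be Lebesgue points of $u$ and of $g^s$, and put $\delta=|a-b|$. If one of them is at distance at least $2\delta$ from $\Sigma$, then \eqref{eq:haj} is the usual maximal function estimate in a ball.

Otherwise, let $Q_x\ni a$ and $Q_y\ni b$ be Whitney cubes with centres $x$ and $y$. Their diameters are less than $2\delta$. Thus $x,y\in B(a,2\delta)$ and
\[
|u(a)-u_{Q_x}|+|u(b)-u_{Q_y}|\lesssim\delta\,(h(a)+h(b)).
\]
We may assume that $x\ne y$. Let $R$ be the infimum of the radii $\rho$ for which $x$ and $y$ can be joined in $D\cap B(a,\rho)$. Then $\kappa_\rho(a)\le2\delta$ for $\rho<R$, and \eqref{eq:means} holds for a curve with $\diam\gamma\le3R$.

The terms of \eqref{eq:means} with $r<\delta$ add up to at most $2\delta(h(a)+h(b))$. For $r\ge\delta$ we have $G_r(b)\lesssim G_{2r}(a)$. Since $\kappa_{r/8}(a)\le2\delta$ for $r\le6R$, the other terms add up to at most a multiple of
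\[
\sum_{\delta\le r\le6R}rG_r(a)\lesssim\sum_{r\ge\delta}r\Big(\frac\delta r\Big)^{1+\varepsilon}h(a)\lesssim\delta h(a).
\]
This proves \eqref{eq:haj}.
\medskip

\textsc{Step 3:} \emph{The norm of $h$.} If $\dist(a,\Sigma)\ge r$, then $\kappa_{r/8}(a)=r/8$. Hence
\[
\int_Dh^p\lesssim\int G^p+\sum_{r\text{ dyadic}}\int_{\{\dist(\cdot,\Sigma)<r\}}\Big(\frac r{\kappa_{r/8}}\Big)^{(1+\varepsilon)p}G_r^p.
\]
For each $r$, cover the domain of integration by boundedly overlapping balls $B$ of radius $2r$ centred on $\Sigma$. There is $c>0$ such that the layer $T_r=\{cr\le\dist(\cdot,\Sigma)\le2r\}$ satisfies $|B\cap T_r|\gtrsim r^3$. This follows from Lemma \ref{lma:holes} for $r<\diam\Sigma$ and is trivial for larger $r$. As $\sup_BG_r\lesssim\inf_BG$, the contact condition for $D$ yields
\[
\int_B\Big(\frac r{\kappa_{r/8}}\Big)^{(1+\varepsilon)p}G_r^p\lesssim r^3\inf_BG^p\lesssim\int_{B\cap T_r}G^p.
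\]
The layers $T_r$ have bounded overlap. Thus $\int_Dh^p\lesssim\int G^p\lesssim\int_D|\nabla u|^p$, and Theorem \ref{thm:HKT} completes the proof.
\end{proof}

\section{Extension of vector fields}\label{sec:curl}

We use the classical fact that a divergence-free $F\in L^p(\R^3;\R^3)$, $1<p<\infty$, is the curl of some $Z\in W^{1,p}_{\rm loc}(\R^3;\R^3)$ with $\|\nabla Z\|_p\lesssim\|F\|_p$. We normalize $Z$ to have mean zero on a fixed ball containing $\overline\Omega$. In this section constants may depend on $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:curl}]
By Theorem \ref{thm:main}, (3) implies (2).
\medskip

\emph{(2) implies (1).} Let $A\in W^p(\curl,\Omega)$ and $F=\curl A$. For $v\in C_c^\infty(\R^3)$ let $\tilde v$ be the extension of $v|_{\Omega^*}$ given by \eqref{eq:hom} with exponent $p'$. The function $v-\tilde v\in W^{1,p'}(\R^3)$ vanishes on $\Omega^*$. By Lemma \ref{lma:dens} it vanishes at each of its Lebesgue points on $\Sigma$, and hence quasi-everywhere outside $\Omega$. It therefore belongs to $W^{1,p'}_0(\Omega)$, see \cite[Theorems 6.2.1 and 9.1.3]{AH}. Since $F$ is divergence-free in $\Omega$,
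\[
\Big|\int_\Omega F\cdot\nabla v\Big|=\Big|\int_\Omega F\cdot\nabla\tilde v\Big|\lesssim\|F\|_{L^p(\Omega)}\|\nabla v\|_{L^{p'}(\Omega^*)}.
\]
By the Hahn--Banach theorem there is $F^*$ with $\|F^*\|_{L^p(\Omega^*)}\lesssim\|F\|_{L^p(\Omega)}$ such that $F1_\Omega+F^*1_{\Omega^*}$ is divergence-free in $\R^3$. Write this field as $\curl Z$.

The field $A-Z$ is curl-free in $\Omega$, and $H_1(\Omega)=0$. So $A-Z=\nabla u$ in $\Omega$. Extend $u$ by \eqref{eq:hom}. Multiplying $Z+\nabla\tilde u$ by a cut-off gives the required extension of $A$.
\medskip

\emph{(1) implies (3).} By Theorem \ref{thm:nec} it suffices to show that $\Omega$ is a weak $p$-extension domain and $\Omega^*$ a weak $p'$-extension domain.

Let $A\in W^p(\curl,\Omega)$, let $\tilde A$ be its extension, and choose $Z$ as above with $\curl Z=\curl\tilde A$. Then $\tilde A-Z$ is a gradient in $\R^3$. Normalizing its potential and cutting off, we obtain
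\begin{equation}\label{eq:reg}
A=\nabla\varphi+Z\ \text{ in }\Omega,\qquad\|\varphi\|_{W^{1,p}(\R^3)}+\|Z\|_{W^{1,p}(\R^3)}\lesssim\|A\|_{W^p(\curl,\Omega)}.
\end{equation}

Let $Y$ be the closure in $L^p(\Omega;\R^3)$ of $Y_0=\{\nabla\varphi|_\Omega:\varphi\in W^{1,p}(\R^3)\}$. Its elements are curl-free. As $A$ runs over the unit ball of $Y$, the fields $Z|_\Omega$ in \eqref{eq:reg} form a precompact subset of $Y$, by Rellich's theorem. This subset has a finite $\frac12$-net in $Y_0$. Hence every $A\in Y$ is within distance $\frac12\|A\|_p$ of some $\nabla\psi|_\Omega$ with $\|\psi\|_{W^{1,p}(\R^3)}\lesssim\|A\|_p$. Iterating and summing, we find such a $\psi$ with $A=\nabla\psi$ in $\Omega$. As $\Omega$ is connected, it is a weak $p$-extension domain. Lemma \ref{lma:dens} and the Lebesgue density theorem now give $|\Sigma|=0$.

Next, the distance in $W^p(\curl,\Omega)$ from $A$ to the curl-free fields is $\lesssim\|\curl A\|_{L^p(\Omega)}$. Otherwise there is a bounded sequence $A_j$ at distance $1$ from these fields with $\curl A_j\to0$. Decompose $A_j=\nabla\varphi_j+Z_j$ as in \eqref{eq:reg}. A subsequence of $Z_j$ converges in $L^p(\Omega)$, and hence in $W^p(\curl,\Omega)$,  to a curl-free field. This is a contradiction.

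Consequently, for each $A\in C_c^\infty(\R^3;\R^3)$ there is $\hat A\in W^p(\curl,\R^3)$ with $\curl\hat A=\curl A$ in $\Omega$ and $\|\curl\hat A\|_p\lesssim\|\curl A\|_{L^p(\Omega)}$. If $v$ is Lipschitz on $\R^3$ and constant outside a compact set, then $\int_{\R^3}\nabla v\cdot\curl\hat A=0$. Thus
\[
\Big|\int_\Omega\nabla v\cdot\curl A\Big|=\Big|\int_{\Omega^*}\nabla v\cdot\curl\hat A\Big|\lesssim\|\nabla v\|_{L^{p'}(\Omega^*)}\|\curl A\|_{L^p(\Omega)}.
\]
By the Hahn--Banach theorem there is $V$ with $\|V\|_{L^{p'}(\Omega)}\lesssim\|\nabla v\|_{L^{p'}(\Omega^*)}$ and $\int_\Omega(V-\nabla v)\cdot\curl A=0$ for all such $A$. The field $V1_\Omega+1_{\Omega^*}\nabla v$ is then curl-free in $\R^3$. Its potential, after adding a constant, is the required extension of $v|_{\Omega^*}$.
\end{proof}

\section{Examples}\label{sec:ex}

The examples of this section give the following statements.

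\begin{theorem}\label{thm:ex}
\leavevmode
\begin{enumerate}
\item For every $s\in(1,2)$ there is a Jordan domain in $\R^3$ that is a $W^p(\curl)$-extension domain exactly for those $p\in(1,\infty)$ with $p<s$.
\item Let $1<p<2$ and $1<q<p'$. There is a Jordan domain $\Omega$ satisfying $(\mathrm L_p)$ such that $\Omega^*$ satisfies $(\mathrm L_q)$ but is not a $W^{1,q}$-extension domain.
\item For every $\varepsilon>0$ there is a Jordan domain that is a $W^p(\curl)$-extension domain for all $1<p<\infty$ and whose boundary has dimension greater than $3-\varepsilon$.
\end{enumerate}
\end{theorem}

If $1/p+1/q>1$, then one of the exponents is less than $2$. Claim (2) takes it to be the exponent of the bounded side.

\subsection{Cylinders}

Let $U\subset\R^2$ be a bounded Jordan domain whose exterior $U^*$ is quasiconvex, and let $\Omega=U\times(0,1)$. By the product theorem of Koskela and Zhu \cite{KZ}, $\Omega$ is a $W^{1,p}$-extension domain if and only if $U$ is one.

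The other side is
\[
\Omega^*=(U^*\times\R)\cup\{x_3>1\}\cup\{x_3<0\}.
\]
It is quasiconvex, so its contact radius satisfies $\kappa_r\gtrsim r$. Through each point of $\Omega^*$ passes a vertical or horizontal line contained in $\Omega^*$. Along one half of this line the distance to a given point $z$ increases, so the neck radius of $\Omega^*$ is $\nu_r=r$. Thus $\Omega^*$ satisfies $(\mathrm L_q)$ for every $q$. By Theorems \ref{thm:nec} and \ref{thm:curl},
\begin{equation}\label{eq:cyl}
\Omega\text{ is a }W^p(\curl)\text{-extension domain}\iff U\text{ is a }W^{1,p}\text{-extension domain}.
\end{equation}

\begin{example}
For $s\in(1,2)$, Koskela, Yang and Zhou \cite{KYZ} constructed a planar Jordan domain $U$ that is a $W^{1,p}$-extension domain exactly for $1\le p<s$. Its exterior is a $W^{1,q}$-extension domain exactly for $s'<q\le\infty$. The case $q=\infty$ shows that $U^*$ is quasiconvex. Claim (1) follows from \eqref{eq:cyl}.

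For claim (2), choose $p<s<\min\{2,q'\}$. Then $\Omega$ satisfies $(\mathrm L_p)$ and $\Omega^*$ satisfies $(\mathrm L_q)$. Suppose that $\Omega^*$ is a $W^{1,q}$-extension domain, and fix $\psi\in C_c^\infty(0,1)$ with $\int\psi=1$. For $u\in W^{1,q}(U^*)$, the function $u(x_1,x_2)\psi(x_3)$, continued by zero, belongs to $W^{1,q}(\Omega^*)$. Extending it and integrating over $0<x_3<1$ gives a bounded extension of $u$ to the plane. This is impossible, because $q<s'$.
\end{example}

\subsection{Snowflake cylinders}

\begin{example}
Let $U$ be the von Koch snowflake with contraction ratio $\lambda\in[1/3,1/2)$, as in \cite{LRT}. It is a quasidisk. Hence $U^*$ is quasiconvex, and $U$ is a $W^{1,p}$-extension domain for every $p$ \cite{J}. By \eqref{eq:cyl}, $\Omega=U\times(0,1)$ is a $W^p(\curl)$-extension domain for all $1<p<\infty$. Its boundary contains $\partial U\times[0,1]$, so
\[
\dim_{\mathcal H}(\partial\Omega)\ge1+\frac{\log4}{\log(1/\lambda)}.
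\]
Letting $\lambda$ tend to $1/2$ proves claim (3).
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.

\bibitem{A} P. Alestalo, \emph{Uniform domains of higher order}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes 94 (1994).

\bibitem{GRT1} M. Garc\'ia-Bravo, T. Rajala and J. Takanen, \emph{Two-sided boundary points of Sobolev-extension domains on Euclidean spaces}, arXiv:2111.01079.

\bibitem{GRT2} M. Garc\'ia-Bravo, T. Rajala and J. Takanen, \emph{A necessary condition for Sobolev extension domains in higher dimensions}, arXiv:2207.00541.

\bibitem{GM} F. W. Gehring and O. Martio, \emph{Quasiextremal distance domains and extension of quasiconformal mappings}, J. Analyse Math. 45 (1985), 181--206.

\bibitem{GLV} V. M. Gol'dshtein, T. G. Latfullin and S. K. Vodop'yanov, \emph{Criteria for extension of functions of the class $L^1_2$ from unbounded plane domains}, Siberian Math. J. 20 (1979), 298--301.

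\bibitem{HKT1} P. Haj\l asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008), 1217--1234.

\bibitem{HKT2} P. Haj\l asz, P. Koskela and H. Tuominen, \emph{Measure density and extendability of Sobolev functions}, Rev. Mat. Iberoam. 24 (2008), 645--669.

\bibitem{HeK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998), 1--61.

\bibitem{HK} D. A. Herron and P. Koskela, \emph{Uniform, Sobolev extension and quasiconformal circle domains}, J. Anal. Math. 57 (1991), 172--202.

\bibitem{HLZ} R. Hiptmair, J. Li and J. Zou, \emph{Universal extension for Sobolev spaces of differential forms and applications}, J. Funct. Anal. 263 (2012), 364--382.

\bibitem{J} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. 147 (1981), 71--88.

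\bibitem{K} P. Koskela, \emph{Capacity extension domains}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes 73 (1990).

\bibitem{KRZ} P. Koskela, T. Rajala and Y. R.-Y. Zhang, \emph{A geometric characterization of planar Sobolev extension domains}, Sci. China Math. 68 (2025), 2347--2416.

\bibitem{KR} P. Koskela and S. Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. 309 (1997), 593--609.

\bibitem{KYZ} P. Koskela, D. Yang and Y. Zhou, \emph{A Jordan Sobolev extension domain}, Ann. Acad. Sci. Fenn. Math. 35 (2010), 309--320.

\bibitem{KZ} P. Koskela and Z. Zhu, \emph{Product of extension domains is still an extension domain}, Indiana Univ. Math. J. 69 (2020), 137--150.

\bibitem{LT} J. Lehrb\"ack and H. Tuominen, \emph{A note on the dimensions of Assouad and Aikawa}, J. Math. Soc. Japan 65 (2013), 343--356.

\bibitem{LRT} D. Lu\v{c}i\'c, T. Rajala and J. Takanen, \emph{Dimension estimates for the boundary of planar Sobolev extension domains}, arXiv:2006.14213.

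\bibitem{MV} O. Martio and M. Vuorinen, \emph{Whitney cubes, $p$-capacity, and Minkowski content}, Exposition. Math. 5 (1987), 17--40.

\bibitem{MM} R. Mishra and K. Mohanta, \emph{How to recognise extension domains}, arXiv:2604.23598.

\bibitem{N} T. Nieminen, \emph{Generalized mean porosity and dimension}, Ann. Acad. Sci. Fenn. Math. 31 (2006), 143--172.

\bibitem{Sh} P. Shvartsman, \emph{On Sobolev extension domains in $\R^n$}, J. Funct. Anal. 258 (2010), 2205--2245.

\bibitem{V} J. V\"ais\"al\"a, \emph{Metric duality in Euclidean spaces}, Math. Scand. 80 (1997), 249--288.

\bibitem{W} R. L. Wilder, \emph{Topology of manifolds}, Amer. Math. Soc. Colloq. Publ. 32, 1949.

\bibitem{Y} S. Yang, \emph{A Sobolev extension domain that is not uniform}, Manuscripta Math. 120 (2006), 241--251.

\end{thebibliography}

\end{document}
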